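# Universality Laws for Random Features at Every Polynomial Scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a random feature model has the same asymptotic training and generalization errors as a conditionally Gaussian surrogate whenever the number of samples $n$ and the number of features $p$ grow polynomially with the input dimension $d$. The two exponents are arbitrary and need not be equal. For non-quadratic losses, such an equivalence was known when $n\asymp p\asymp d$ and when $n\asymp p\asymp d^2$. Our labels follow a multi-index model, the activation may be discontinuous, and the convex loss may be non-smooth. The result on generalization does not presuppose a differentiable limiting free energy. The main new ingredient is a central limit theorem for the trained predictor, derived from a Poincaré inequality in the samples and the features jointly.

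## I. Introduction

### A. Background and Motivation

Suppose that we observe inputs $g_t\in\mathbb R^d$ and labels
$$y_t=\theta_{\rm teach}(s_t,\varepsilon_t),\qquad s_t=\Xi^{\mathsf T}g_t,\qquad 1\le t\le n.$$
Here $\Xi\in\mathbb R^{d\times q}$ has orthonormal columns and $\varepsilon_t$ is noise. The random feature model [2] fixes a matrix $F=[f_1,\dots,f_p]$ and an activation $\sigma$, and forms the vectors $a_t=\sigma(F^{\mathsf T}g_t)$. With regressors $r_t=a_t/\sqrt p$, it computes the minimizer $\hat w$ of
$$\mathcal L(w)=\sum_{t=1}^n\ell(r_t^{\mathsf T}w;y_t)+\sum_{j=1}^p h(w_j).\tag{1}$$
For a test loss $\varphi$, the training and generalization errors are
$$\mathcal E_{\rm train}=\mathcal L(\hat w)/n,\qquad \mathcal E_{\rm gen}=\mathbb E_{\rm new}\,\varphi(r_{\rm new}^{\mathsf T}\hat w;y_{\rm new}),$$
where $\mathbb E_{\rm new}$ averages over an independent sample.

Hu and Lu [1] proved that, when $n\asymp p\asymp d$ and $\sigma$ is smooth and odd, these errors are asymptotically unchanged if $a_t$ is replaced by a Gaussian vector. In that regime the model learns only a linear function of the input. Learning a component of degree $k$ takes about $d^k$ samples and features [4], [5]. It is therefore natural to ask what replaces Gaussian equivalence at higher scalings.

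### B. The Conditional Gaussian Equivalence Problem

Wen, Hu, Lu, Fan and Misiakiewicz [3] showed that a fully Gaussian surrogate gives wrong answers when $n\asymp p\asymp d^2$. They repaired it in that regime by conditioning on the teacher's variables $s_t$. We follow their idea and also condition on the norm of the input. Put $v_t=(s_t,\|g_t\|)$ and define
$$b_t=\mathbb E[a_t\mid v_t,F]+\Sigma^{1/2}\zeta_t,\qquad \Sigma=\mathbb E\big[\operatorname{Cov}(a_t\mid v_t,F)\,\big|\,F\big],\tag{2}$$
with independent $\zeta_t\sim\mathcal N(0,I_p)$. Thus $b_t$ is a function of $q+1$ scalar variables plus independent Gaussian noise.

Model $A$ uses the regressors $a_t/\sqrt p$. Model $B$, the *surrogate*, uses $b_t/\sqrt p$ for both training and testing, with the same $F$. The *reduced surrogate* is obtained by taking $v_t=s_t$ in (2).

Write $\sigma=\sum_k\mu_k\mathsf H_k$ in the orthonormal Hermite basis. The reduced surrogate has
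$$\Sigma_{ij}=\sum_k\mu_k^2\big[(f_i^{\mathsf T}f_j)^k-(f_i^{\mathsf T}\Xi\Xi^{\mathsf T}f_j)^k\big].$$

### C. Main Contributions

We prove that $A$ and $B$ are equivalent at every polynomial scaling. All limits are taken as $d\to\infty$. The functions $\theta_{\rm teach},\ell,h,\sigma,\varphi$, the noise law and the integer $q$ are fixed, and all functions are measurable.

- **(A.1)** The $g_t$ are i.i.d. $\mathcal N(0,I_d)$. The $\varepsilon_t$ are i.i.d. and independent of the inputs.
- **(A.2)** $d^{1/\kappa}\le n,p\le d^{\kappa}$ for some constant $\kappa\ge1$.
- **(A.3)** The $f_j$ are i.i.d. uniform on the unit sphere and independent of the data.
- **(A.4)** The loss $\ell(\cdot\,;y)$ is nonnegative and convex, and $\ell(0;y_t)$ has finite moments of all orders. For some constant $L$, all subgradients satisfy
$$|\ell'(z;y)-\ell'(z';y)|\le L(1+|z-z'|).\tag{3}$$
- **(A.5)** The regularizer $h$ is nonnegative, is $\lambda$-strongly convex with $\lambda>0$, and satisfies (3). If $p/n$ is unbounded, then also $h(0)=0$ and $h''$ is bounded and Lipschitz.
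- **(A.6)** The activation has at most polynomial growth and is not a.e. constant. If it is a.e. a polynomial, then $n=O(p)$.

These conditions admit the squared, logistic, hinge, Huber and absolute losses, and the ReLU and sign activations. They admit the ridge penalty, and also the elastic net when $p=O(n)$. Two further conditions will be invoked where needed.

- **(A.7)** For almost every $s$ and for both signs, $\mathbb P(\lim_{z\to\pm\infty}\ell(z;y)=\infty\mid s)>0$.
- **(A.8)** For each $k\ge0$ with $\mu_k=0\neq\mu_{k+2}$, we have $\min(n,p)=O(d^{(k+1)/2})$.

Condition (A.7) always holds for the regression losses above. For the logistic and hinge losses it says that $0<\mathbb P(y=1\mid s)<1$. Condition (A.8) is vacuous for ReLU and sign.

**Theorem 1.** *Assume (A.1)–(A.6). Assume also either (A.7), or that $n=O(p)$ and $h(0)=0$. Then*
$$\mathcal E_{\rm train}(A)-\mathcal E_{\rm train}(B)\to0\quad\text{in probability}.$$
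*Under (A.8), the same holds for the reduced surrogate.*

**Theorem 2.** *Assume (A.1)–(A.7), and let $\ell(\cdot\,;y)$ be strictly convex. Let $|\varphi(z;y)|\le Cz^2+b(y)$ with $\mathbb E\,b(y)<\infty$. Suppose that one of the following holds:*

1. *$\varphi$ is continuous in $z$;*
2. *$\varphi$ is continuous in $z$ outside a fixed finite set, and for some $c>0$ the surrogate satisfies $\operatorname{Var}_{\rm new}(r_{\rm new}^{\mathsf T}\hat w)\ge c$ with probability tending to one.*

*Then $\mathcal E_{\rm gen}(A)-\mathcal E_{\rm gen}(B)\to0$ in probability. Under (A.8), the same holds for the reduced surrogate.*

The second case covers the classification error. Without (A.8), conditioning on the teacher alone can fail.

**Proposition 1.** *Let $\sigma=\mathsf H_4$, $n=p=d^2$, $h(w)=\frac\lambda2(w-1)^2$ and $\ell(z;y)=|z-z_0|$. For suitable $z_0$ and $\lambda$, conditions (A.1)–(A.7) hold, but the conclusion of Theorem 1 is false for the reduced surrogate.*

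**Remark 1.** Let $K=\mathbb E[r_tr_t^{\mathsf T}\mid F]$. If $n\|K\|$ is bounded in probability, both theorems hold without (A.7), and Theorem 2 holds without strict convexity. We indicate the changes in the proofs.

This applies when $\sigma$ is odd and $n\asymp p\asymp d$, and (A.8) then holds too. The reduced surrogate has conditional mean $\mu_1F^{\mathsf T}\Xi s_t$, up to a vector of mean square at most $C\sum_j\|\Xi^{\mathsf T}f_j\|^6=o_P(1)$. By Gershgorin's theorem,
$$\Sigma=\mu_1^2F^{\mathsf T}(I-\Xi\Xi^{\mathsf T})F+\Big(\sum_{k\ge3}\mu_k^2\Big)I+o_P(1)$$
in operator norm. Up to these errors it is the linear Gaussian model of [1].

### D. Related Work

In the linear regime, the theorem of [1] builds on a central limit theorem first proved in [9]. It has been extended to non-convex losses [6], max-margin classifiers [7] and $\ell_1$ penalties [8]. At general polynomial scalings, sharp results are available for ridge regression with squared test error [4], [5], where the estimator has a closed form. Replica calculations for more general problems appear in [11].

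The closest work is [3], which treats non-quadratic losses with a ridge penalty when $n\asymp p\asymp d^2$. Its authors state that their construction extends to other polynomial scalings and defer this to a follow-up paper. We know of no available proof. Conditioning on the teacher, and using normal approximation on Wiener chaos [17], [18] for this problem, are ideas from [3]. A conditional equivalence for spiked features in the linear regime appears earlier in [10]. The labels in [3] may also depend on higher-order chaos variables, which we do not allow.

Our swapping argument, including the Moreau envelope and the removal of one feature to bound $\|\hat w\|_\infty$, follows [1], which draws on [15], [16]. Reading the test error from a perturbed training problem is also the route of [1], [6]. For $p=O(n)$ and bounded feature covariance, concentration of the minimizer and Gaussian fluctuations of the prediction around its mean are studied in [12]–[14]. In our setting the feature covariance can have eigenvalues that diverge at several different rates. Lemmas 4 and 5, which deal with this, are the main new steps.

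### E. Paper Outline

Section II derives both theorems from a central limit theorem for the trained predictor, which is proved in Section III. Section IV discusses limitations. The appendix contains the auxiliary estimates and the proof of Proposition 1.

## II. Proof of the Main Results

*Notation.* We choose coordinates so that $g=(s,x)\in\mathbb R^q\times\mathbb R^{d-q}$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or tensor, the operator norm of a matrix, or the Gaussian $L^2$ norm of a function. The space of polynomials in $g$ of degree at most $D$ is $\mathcal P_D$. Constants $c,C>0$ do not depend on $d$. The two surrogates are treated together, and (A.8) is assumed whenever the reduced one is meant.

For deterministic $a>0$, we write $X\prec a$ if $(\mathbb E|X|^k)^{1/k}\le C_{k,\epsilon}d^\epsilon a$ for all $k\ge1$ and $\epsilon>0$, uniformly in suppressed indices. This relation is compatible with sums, products, conditional expectations, and maxima of $d^{O(1)}$ terms.

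We write $X=O_P(a)$ if $\limsup_d\mathbb P(|X|>Ma)\to0$ as $M\to\infty$, uniformly in any auxiliary parameters that are held fixed as $d\to\infty$.

On the unit sphere, $\nabla$ means $(d-1)^{-1/2}$ times the tangential gradient. We use three standard facts.

- **(F1)** Let $P$ be a vector-valued polynomial of degree at most $D$ in a standard Gaussian vector or in a uniform point of the sphere. Then the $L^k$ norms of $\|P\|$ and $\|\nabla P\|_F$ are at most $C_{k,D}(\mathbb E\|P\|^2)^{1/2}$. This follows from hypercontractivity and the spectrum of the Ornstein–Uhlenbeck and spherical Laplace operators [17], [19].
- **(F2)** On any finite product of such spaces, $\operatorname{Var}X\le\mathbb E\|\nabla X\|^2$ [20].
- **(F3)** A Gaussian polynomial $P$ of degree at most $D$ with $\mathbb EP^2=1$ satisfies $\mathbb P(|P|\le a)\le C_Da^{1/D}$ [21].

### A. A Common Representation

Put $\sigma_f(g)=\sigma(f^{\mathsf T}g)$ and $Y_w=p^{-1/2}\sum_jw_j\sigma_{f_j}$. Let $\Pi$ be conditional expectation given $v$, acting on functions of $g$. When $v=(s,\|g\|)$, it is the average over the group $\mathcal O$ of orthogonal maps of $x$. For either choice of $v$, it preserves each Wiener chaos. The space $\Pi\mathcal P_D$ consists of polynomials in $s$ and $\|x\|^2$, so its dimension is bounded independently of $d$.

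Let $W$ be an independent isonormal process, that is, a centered Gaussian process with $\mathbb E\,W(\phi)W(\phi')=\langle\phi,\phi'\rangle$. Define two linear isometries by
$$J^A\phi=\phi(g),\qquad J^B\phi=(\Pi\phi)(g)+W(\phi-\Pi\phi).$$
Both map $\mathcal P_D$ to Gaussian polynomials of degree at most $D$, and neither depends on $F$. Each sample carries an independent copy $J_t$ of one of them, which we call its *type*. In both models we can write
$$r_t=p^{-1/2}(J_t\sigma_{f_j})_{j\le p},\qquad r_t^{\mathsf T}w=J_tY_w,\qquad w^{\mathsf T}Kw=\|Y_w\|^2.$$

### B. The Admissible Set of Feature Matrices

If $\sigma$ is a polynomial, let $k_0$ be its degree and let $\mathcal A$ contain every $F$. Otherwise fix $k_0>2\kappa$ with $\mu_{k_0}\ne0$, and put
$$\mathcal A=\Big\{F:\max_{i\ne j}|f_i^{\mathsf T}f_j|^{k_0}\le\frac1{2p}\Big\}.$$
Then $\mathbb P(\mathcal A^c)\le Cp^2\exp(-cd^{1-2\kappa/k_0})$. On $\mathcal A$, every Hadamard power $(F^{\mathsf T}F)^{\circ k}$ with $k\ge k_0$ has spectrum in $[1/2,3/2]$.

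For $k_0\le D\le\infty$, let $\sigma^D=\sum_{k\le D}\mu_k\mathsf H_k$, and let $Y^D_w$ be the corresponding predictor. Put $\epsilon_D=\|\sigma-\sigma^D\|$ and $N(w)=\|Y_w^{k_0}\|$. In the non-polynomial case, the spectral bound gives, on $\mathcal A$,
$$\|Y_w-Y_w^D\|\le C\epsilon_D\|w\|/\sqrt p,\qquad \|w\|/\sqrt p\le CN(w).\tag{4}$$
Hence in all cases, for fixed $F\in\mathcal A$ and with constants independent of $D$,
$$\|Y_w^D\|\le CN(w),\qquad\|Y_w-Y_w^D\|\le C\epsilon_DN(w),\qquad \mathbb E|JY_w^D|\ge cN(w).\tag{5}$$
The last bound follows from Hölder's inequality and (F1):
$$N(w)^2=\mathbb E[JY_w^D\,JY_w^{k_0}]\le\|JY_w^D\|_{L^1}^{1/2}\|JY_w^D\|_{L^2}^{1/2}\|JY_w^{k_0}\|_{L^4}\le C\|JY_w^D\|_{L^1}^{1/2}N(w)^{3/2}.$$
By (5) and (F1), the variables $(JY_w)^2$ with $N(w)\le M$ are uniformly integrable, uniformly in $d$ and $F\in\mathcal A$.

### C. Perturbed and Smooth Problems

Draw $n$ additional samples. Fix a function $\varphi_0(z;y)=c_0(y)|z-z_0|$ with $0\le c_0\le1$. For $\tau\in[0,1]$, set $\ell_t=\ell(\cdot\,;y_t)$ for $t\le n$ and $\ell_t=\tau\varphi_0(\cdot\,;y_t)$ for $t>n$. Define
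$$\Phi(\tau)=\frac1n\min_w\Big\{\sum_{t=1}^{2n}\ell_t(r_t^{\mathsf T}w)+\sum_jh(w_j)\Big\},\tag{6}$$
and let $w_\tau$ be the minimizer. Thus $\Phi(0)=\mathcal E_{\rm train}$.

We call a problem of the form (6) *smooth* if:

- its activation is $\sigma^D$ for a finite $D\ge k_0$;
- its losses $\ell_t=\ell_t(\cdot\,;y_t)$ and its regularizer are nonnegative, with $C$-Lipschitz second derivatives taking values in $[c,C]$;
- $\ell_t(0)\prec1$ and $p\,h(0)\le Cn$.

In a smooth problem we drop the superscript $D$. Note that $(\ell_t')^2\le C\ell_t$ and $(h')^2\le Ch$.

**Lemma 1.** *Under (A.1)–(A.7), both models satisfy $N(w_\tau)=O_P(1)$ and $\sum_{t\le 2n}(r_t^{\mathsf T}w_\tau)^2=O_P(n)$. For each finite $D\ge k_0$ and each $\epsilon\in(0,1)$, there is a smooth problem whose value differs from $\Phi(\tau)$ by $O_P(\epsilon_D+\epsilon)$. Its losses and regularizer are the same for the two models.*

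A *hybrid* is a smooth problem in which each sample has a prescribed type and at most one sample is deleted. We denote its objective by $\mathcal L$, its minimizer by $\hat w$, its Hessian at $\hat w$ by $H$, and its matrix of regressors by $R$. Put $\alpha_t=\ell_t'(r_t^{\mathsf T}\hat w)$. Let $G_tu$ be the gradient of $r_t^{\mathsf T}u$ with respect to the standard Gaussian vector $(x_t,W_t|_{\mathcal P_D})$. Finally, set
$$\Lambda=1+n/p,\qquad m=n/\Lambda\asymp\min(n,p),\qquad\delta=\min(d,m)^{-1/4}.$$

**Lemma 2.** *In every hybrid there is a random variable $\Gamma\prec1$ such that, for all $u\in\mathbb R^p$,*
$$\Lambda\|u\|^2+n\|Y_u\|^2+\sum_t\|G_tu\|^2\le\Gamma(\|u\|^2+\|Ru\|^2)\le C\Gamma\,u^{\mathsf T}Hu.\tag{7}$$
*Moreover $\|\hat w\|^2\prec m$, and $\|Y_{\hat w}\|$, $\|r_t\|$, $|\alpha_t|$ and $\|G_t\hat w\|$ are all $\prec1$.*

Lemmas 1 and 2 are proved in Appendices C and B, respectively.

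### D. The Lindeberg Method

**Proposition 2.** *The values of a smooth problem in the two models satisfy*
$$\mathbb E|\Phi_A-\Phi_B|\prec\min(d,n,p)^{-1/16}.$$

*Proof.* Fix $t$. Consider the hybrid in which the samples before $t$ have type $B$, those after $t$ have type $A$, and sample $t$ is deleted. Insert sample $t$ with a regressor $r$ of either type. Let $\Delta$ be the resulting increase of the unnormalized minimum. By Lemma 2 and (F1),
$$0\le\Delta\le\ell_t(r^{\mathsf T}\hat w)\prec1.\tag{8}$$

*Step 1: quadratic approximation.* Let $\mathcal M(z;\gamma)=\min_{z'}\{\ell_t(z')+(z-z')^2/(2\gamma)\}$, with $\mathcal M(\cdot\,;0)=\ell_t$. Put $\gamma=r^{\mathsf T}H^{-1}r\prec1$.

If $\mathcal L$ is replaced by its second-order expansion at $\hat w$, the increase becomes $\mathcal M(r^{\mathsf T}\hat w;\gamma)$. It is attained at $\tilde w=\hat w-\alpha H^{-1}r$, where $\alpha=\ell_t'(r^{\mathsf T}\tilde w)$ and $|\alpha|\le|\ell_t'(r^{\mathsf T}\hat w)|\prec1$.

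Let $\tilde R$ be $R$ stacked on $I_p$, and put $\xi=\tilde RH^{-1}r$. Since $H\succeq c\tilde R^{\mathsf T}\tilde R$, we have $\|\xi\|^2\le C\gamma\prec1$. For the same reason, each row $\tilde r_i$ of $\tilde R$ satisfies $\tilde r_i^{\mathsf T}H^{-1}\tilde r_i\le C$. So (7) gives $\|Y_{H^{-1}\tilde r_i}\|^2\prec1/n$. As $\xi_i=J_tY_{H^{-1}\tilde r_i}$ and $J_t$ is independent of the hybrid, (F1) yields $\|\xi\|_\infty\prec n^{-1/2}$.

The Taylor remainder at $\tilde w$ is at most $C|\alpha|^3\sum_i|\xi_i|^3$. The gradient of the full objective at $\tilde w$ equals $\tilde R^{\mathsf T}e$, with $|e_i|\le C\alpha^2\xi_i^2$. Moving from $\tilde w$ by $u$ therefore changes the objective by at least $e^{\mathsf T}\tilde Ru+c\|\tilde Ru\|^2\ge-C\|e\|^2$. Consequently
$$|\Delta-\mathcal M(r^{\mathsf T}\hat w;\gamma)|\prec n^{-1/2}.\tag{9}$$

*Step 2: concentration of $\gamma$.* Let $\mathbb E_t$ average over sample $t$. For both types, $\mathbb E_t\gamma=\bar\gamma:=\operatorname{tr}(H^{-1}K)$.

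For type $A$, the Jacobian of $r$ in $g$ has norm at most
$$p^{-1/2}\|F\|\max_j|\sigma'(f_j^{\mathsf T}g)|\prec d^{-1/2}+p^{-1/2}\le2\delta^2.$$
By (F2), $\operatorname{Var}_t\gamma\prec\delta^4$ and $\|\operatorname{Cov}_t r\|\prec\delta^4$.

For type $B$ the covariance is the same, and $r=\mathbb E_tr+r'+r''$. Here $r'$ is the centered conditional mean and $r''$ is Gaussian, and both have covariance at most $\operatorname{Cov}_tr$. The covariance of $r'$ has bounded rank, so $\|r'\|\prec\delta^2$. Discarding $r'$ and applying (F2) to $r''$ again gives $\operatorname{Var}_t\gamma\prec\delta^4$.

By (F1), $|\gamma-\bar\gamma|\prec\delta^2$ for both types. Since $|\partial_\gamma\mathcal M(z;\gamma)|\le\ell_t'(z)^2/2$, we may replace $\gamma$ by $\bar\gamma$ in (9) at a cost $\prec\delta^2$.

*Step 3: swapping.* The function $\psi=\mathcal M(\cdot\,;\bar\gamma)$ satisfies $0\le\psi''\le C$ and $|\psi'(0)|\le|\ell_t'(0)|$. Theorem 3 below gives
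$$\mathbb E\,|\mathbb E_t\Delta^A-\mathbb E_t\Delta^B|\prec\delta^{1/4}.$$
Summing over $t$ and dividing by $n$, we get $\mathbb E\big|\mathbb E[\Phi_A-\Phi_B\mid F]\big|\prec\delta^{1/4}$.

The bound (8) holds for any assignment of types. So the Efron–Stein inequality gives $\mathbb E\operatorname{Var}(\Phi\mid F)\prec1/n$ in each model, which completes the proof. ∎

### E. Proof of Theorem 1

Assume (A.7). Combine Lemma 1 with Proposition 2, letting first $d\to\infty$ and then $D\to\infty$ and $\epsilon\to0$. We obtain
$$\Phi_A(\tau)-\Phi_B(\tau)\to0\quad\text{in probability, for every }\tau\in[0,1].\tag{10}$$
The case $\tau=0$ is the theorem. Appendix D removes (A.7) when $n=O(p)$ and $h(0)=0$. ∎

### F. Proof of Theorem 2

*Step 1: the test loss $\varphi_0$.* Work in either model, and put $\widehat{\mathcal E}(w)=n^{-1}\sum_{t>n}\varphi_0(r_t^{\mathsf T}w;y_t)$. The vector $w_0$ does not depend on the additional samples. Lemma 1 and Chebyshev's inequality therefore give $\widehat{\mathcal E}(w_0)=\mathcal E_{\rm gen}+o_P(1)=O_P(1)$. With $\mathcal L$ as in (1), optimality implies
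$$\widehat{\mathcal E}(w_\tau)\le\frac{\Phi(\tau)-\Phi(0)}\tau\le\widehat{\mathcal E}(w_0),\qquad\mathcal L(w_\tau)-\mathcal L(w_0)=O_P(\tau n).\tag{11}$$
In particular $u=w_\tau-w_0$ satisfies $\|u\|^2=O_P(\tau n)$.

Put $z_t=r_t^{\mathsf T}w_0$, $z_t'=r_t^{\mathsf T}w_\tau$, and
$$\beta(z,z';y)=\ell(z;y)+\ell(z';y)-2\ell\big(\tfrac{z+z'}2;y\big).$$
Since $\mathcal L((w_0+w_\tau)/2)\ge\mathcal L(w_0)$ and $h$ is convex, (11) gives $\sum_{t\le n}\beta(z_t,z_t';y_t)=O_P(\tau n)$.

Let $\beta_*(y)$ be the minimum of $\beta$ over $|z|,|z'|\le M$ with $|z-z'|\ge\epsilon$. It is positive by strict convexity. By Lemma 1, the fraction of $t\le n$ with $|z_t-z_t'|\ge\epsilon$ is at most
$$O_P(M^{-2})+\mathbb P(\beta_*(y)<\sqrt\tau)+O_P(\sqrt\tau)+o_P(1).$$
By Cauchy–Schwarz and Lemma 1, $n^{-1}\sum_{t\le n}|r_t^{\mathsf T}u|\to0$ in probability as $d\to\infty$ and then $\tau\to0$.

Lemma 9, applied to both halves of the sample, shows that the corresponding average over $t>n$ differs from this one by $O_P(\sqrt\tau)$. In the setting of Remark 1, Lemma 9 bounds it directly by $\|Y_u\|+O_P(\sqrt\tau)=O_P(\sqrt\tau)$.

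Thus $\widehat{\mathcal E}(w_\tau)-\widehat{\mathcal E}(w_0)\to0$ in the same iterated limit. The difference quotient in (11) therefore approximates $\mathcal E_{\rm gen}$ in each model, and (10) proves the theorem for $\varphi_0$.

*Step 2: continuous test losses.* Linear combinations of functions $\varphi_0$ include every bounded function that is piecewise linear and compactly supported in $z$, with a fixed finite set of nodes.

Given a continuous $\varphi$, multiply it by $\mathbf 1\{b(y)\le M\}$ and by a continuous cutoff in $z$. By uniform integrability (Section II-B) and Lemma 1, this changes the generalization errors arbitrarily little. Then interpolate on a fine grid. The interpolation error, maximized over $z$, tends to zero for each $y$, and hence in mean by dominated convergence. This proves the first case.

*Step 3: jumps.* Let $\chi$ be a continuous cutoff that equals one near the exceptional points and is supported within distance $a$ of them. Step 2 applies to $\varphi(1-\chi)$ and to $\chi$. By uniform integrability, it remains to show that the surrogate's prediction $J^BY$ is unlikely to lie within distance $a$ of a given point.

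Let $\nu=\|Y-\Pi Y\|$. If $\nu\ge\sqrt a$, the Gaussian component bounds this probability by $\sqrt a$.

For the other case, we claim that $\|Y-Y^{k_0}\|\le C\nu$ with probability tending to one. This is trivial for polynomial $\sigma$. Otherwise, with $O$ uniform in $\mathcal O$,
$$\mathbb E\sum_j\|\Pi\mathsf H_{k_0}(f_j^{\mathsf T}\cdot)\|^2\le p\,\mathbb E(f_1^{\mathsf T}Of_1)^{k_0}\le Cp\,d^{-k_0/2}\to0.$$
So $\Sigma\succeq\mu_{k_0}^2I/4$ with probability tending to one, and (4) gives the claim.

If now $\nu<\sqrt a$ and $a$ is small, then $J^BY^{k_0}$ has variance bounded below. Fact (F3) and Chebyshev's inequality bound the probability by $C(a+a^{1/4})^{1/k_0}+C\sqrt a$. ∎

## III. A Central Limit Theorem for the Trained Model

In this section we fix a hybrid and write $Y=Y_{\hat w}\in\mathcal P_D$.

**Theorem 3.** *Let $\psi(z;y)$ be twice continuously differentiable in $z$, with $|\psi''|\le C$ and $\mathbb E_{\rm new}\psi'(0;y)^2\prec1$. It may depend on $F$ and on the samples of the hybrid. Then*
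$$\mathbb E\,\big|\mathbb E_{\rm new}[\psi(J^AY;y)-\psi(J^BY;y)]\big|\prec\delta^{1/4}.$$

When $p\asymp d$, a statement of this kind follows from a bound on $\|\hat w\|_\infty$ [1]. At higher scalings, bounded weights can represent non-Gaussian polynomials of $x$. We must show that training does not produce them.

### A. Sensitivity of the Predictor

Define a vector-valued polynomial on the sphere by
$$\Psi(f)=\big(\sigma_f,\ n^{-1/2}(J_t\sigma_f)_t\big),$$
whose first component lies in $\mathcal P_D$. For a vector $\vartheta$ in the same space, put $P_\vartheta(f)=\langle\vartheta,\Psi(f)\rangle$. Also put $Q(f)=\sum_t\alpha_tJ_t\sigma_f$. Gradients of these polynomials are taken in $f$, with the coefficients held fixed. The next lemma is proved in Appendix B.

**Lemma 3.** *There is $\Gamma\prec1$ such that, for all $\vartheta$ and $j$,*
$$p\,\mathbb E_fP_\vartheta(f)^2+\sum_i\|\nabla P_\vartheta(f_i)\|^2\le\Gamma\Big(\sum_{i\ne j}P_\vartheta(f_i)^2+\|\vartheta\|^2\Big).\tag{12}$$
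*Moreover $\|\hat w\|_\infty^2\prec m/p$ and $\max_j\|\nabla Q(f_j)\|^2\prec n\Lambda$.*

Let $\mathcal G$ be generated by all pairs $(s_t,\varepsilon_t)$. Given $\mathcal G$, the labels are fixed. By the implicit function theorem, $Y$ is then a $C^1$ function of the independent variables $x_t$, $W_t|_{\mathcal P_D}$ and $f_j$. Let
$$\Theta=\sup_{\phi\in\mathcal P_D,\ \|\phi\|=1}\|\nabla\langle\phi,Y\rangle\|$$
be the operator norm of its differential in all these variables.

**Lemma 4.** $\Theta^2\prec1/m$.

*Proof.* All bounds below hold simultaneously for all unit $\phi$. Write $\langle\phi,Y\rangle=\omega^{\mathsf T}\hat w$, where $\omega_j=\langle\phi,\sigma_{f_j}\rangle/\sqrt p$. Put
$$u=H^{-1}\omega,\qquad\beta_t=\ell_t''(r_t^{\mathsf T}\hat w)\,r_t^{\mathsf T}u.$$
Since $u^{\mathsf T}Hu=\langle\phi,Y_u\rangle\le\|Y_u\|$, inequality (7) gives $u^{\mathsf T}Hu\prec1/n$. A second use of (7) gives
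$$\Lambda\|u\|^2+\|\beta\|^2+\sum_t\|G_tu\|^2\prec1/n.\tag{13}$$
Differentiating the optimality condition $R^{\mathsf T}\alpha+h'(\hat w)=0$, we find
$$\mathrm d\langle\phi,Y\rangle=\hat w^{\mathsf T}\mathrm d\omega-\alpha^{\mathsf T}(\mathrm dR)u-\beta^{\mathsf T}(\mathrm dR)\hat w.$$

The gradient in the variables of sample $t$ is $-\alpha_tG_tu-\beta_tG_t\hat w$. By Lemma 2 and (13), the sum of the squared norms of these gradients is $\prec1/n$.

The gradient in $f_j$ is
$$p^{-1/2}\big[\hat w_j\nabla P_\vartheta(f_j)-u_j\nabla Q(f_j)\big],\qquad\vartheta=(\phi,-\sqrt n\beta).$$
Here $\|\vartheta\|\prec1$. The equation $Hu=\omega$ gives the cancellation
$$P_\vartheta(f_j)=\sqrt p\,(\omega-R^{\mathsf T}\beta)_j=\sqrt p\,h''(\hat w_j)u_j.$$
By (12) and (13), $\sum_j\|\nabla P_\vartheta(f_j)\|^2\prec p/n+1=p/m$. By Lemma 3, the total contribution of the features is
$$\prec\frac1p\Big(\frac mp\cdot\frac pm+\frac1{n\Lambda}\cdot n\Lambda\Big)=\frac2p.$$
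Since $1/n+1/p=1/m$, the lemma follows. ∎

### B. The Chaos Coefficients Have No Large Singular Values

Let $I_k$ be the isometry from symmetric $k$-tensors onto the $k$th Wiener chaos that satisfies $I_k(f^{\otimes k})=\mathsf H_k(f^{\mathsf T}g)$ for unit $f$. Let $\|S\|_{(i)}$ be the operator norm of a $k$-tensor $S$ viewed as a $d^i\times d^{k-i}$ matrix. For $\phi=\sum_{k\le D}I_k(S_k)$, define the seminorm
$$\eta(\phi)=\max_{1\le i<k\le D}\|S_k\|_{(i)}\le\|\phi\|,$$
with $\eta=0$ if $D=1$.

**Lemma 5.** $\mathbb E\,\eta(Y-\Pi Y)^2\prec\delta^{1/2}$.

*Proof.* We have $Y=\sum_k\mu_kI_k(T_k)$, where $T_k=p^{-1/2}\sum_j\hat w_jf_j^{\otimes k}$. A bar will denote conditional expectation given $\mathcal G$. Decompose
$$Y-\Pi Y=(Y-\bar Y)-\Pi(Y-\bar Y)+(\bar Y-\Pi\bar Y).\tag{14}$$
Since $\Pi\mathcal P_D$ has bounded dimension, (F2) and Lemma 4 give $\mathbb E\|\Pi(Y-\bar Y)\|^2\prec1/m$. Steps 1 and 2 treat the first term of (14), and Step 3 treats the last.

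*Step 1: directions of small variance.* Let $F_i$ be the matrix with columns $f_j^{\otimes i}$, and let $C_i=\mathbb E\,f^{\otimes i}(f^{\otimes i})^{\mathsf T}$. Then $\operatorname{tr}C_i=1$ and $\|C_i\|^2\le\|C_i\|_F^2=\mathbb E(f_1^{\mathsf T}f_2)^{2i}\le Cd^{-i}$. Lemma 7 gives
$$\|F_i\|^2\prec p\,d^{-i/2}+1.\tag{15}$$

Fix $1\le i<k$ with $\mu_k\neq0$. As a matrix, $T_k=p^{-1/2}F_i\operatorname{diag}(\hat w)F_{k-i}^{\mathsf T}$. Let $\mathsf P$ and $\mathsf P'$ be the spectral projections of $C_i$ and $C_{k-i}$ onto eigenvalues exceeding $1/(\delta m)$. They are deterministic and have rank at most $\delta m$.

By Lemma 7, both $\|(I-\mathsf P)F_i\|^2$ and $\|(I-\mathsf P')F_{k-i}\|^2$ are $\prec p/(\delta m)+1$. Write $T_k-\mathsf PT_k\mathsf P'=(I-\mathsf P)T_k+\mathsf PT_k(I-\mathsf P')$. Lemma 3 and (15) give
$$\|T_k-\mathsf PT_k\mathsf P'\|_{(i)}^2\prec\frac m{p^2}\Big(\frac p{\delta m}+1\Big)\Big(\frac p{\sqrt d}+1\Big)\le4\delta.\tag{16}$$
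By Jensen's inequality, the same bound holds for $\bar T_k$.

*Step 2: the remaining block.* The matrix $S=\mathsf P(T_k-\bar T_k)\mathsf P'$ may be viewed as having at most $\delta m$ rows and columns. It is centered given $\mathcal G$ and satisfies $\|S\|_F\prec1$. Its differential, as a map into the Frobenius norm, has operator norm at most $C\Theta$.

For a unit vector $e$, apply (F2) to each coordinate of $S^{\mathsf T}e$. Taking the supremum over $e$ gives
$$\big\|\overline{SS^{\mathsf T}}\big\|\le C\delta m\,\overline{\Theta^2}\prec\delta.$$
Next, the linear map $X\mapsto XS^{\mathsf T}+SX^{\mathsf T}$ has squared Hilbert–Schmidt norm at most $4\delta m\|S\|_F^2$. Applying (F2) to each entry of $SS^{\mathsf T}$ therefore gives
$$\mathbb E\big\|SS^{\mathsf T}-\overline{SS^{\mathsf T}}\big\|_F^2\le C\delta m\,\mathbb E[\Theta^2\|S\|_F^2]\prec\delta.$$
Thus $\mathbb E\|SS^{\mathsf T}\|\prec\delta^{1/2}$. Together with (16), this proves $\mathbb E\,\eta(Y-\bar Y)^2\prec\delta^{1/2}$.

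*Step 3: the mean.* For $O\in\mathcal O$, let $U_O\phi=\phi(O^{\mathsf T}\cdot)$. The substitution
$$f_j\mapsto Of_j,\qquad g_t\mapsto Og_t,\qquad W_t\mapsto W_t\circ U_O^{-1}$$
preserves the conditional law given $\mathcal G$. It leaves $R$ and $\hat w$ unchanged and sends $Y$ to $U_OY$. So $\bar Y$ is $\mathcal O$-invariant. For $v=(s,\|g\|)$ this means $\bar Y=\Pi\bar Y$, and the proof is complete.

For $v=s$, only degrees $k\ge2$ with $\mu_k\ne0$ contribute to $\bar Y-\Pi\bar Y$. Let $\mathsf P_s$ and $\mathsf P_x$ be the two coordinate projections of $\mathbb R^d$, and put $V=\bar T_k-\mathsf P_s^{\otimes k}\bar T_k$.

The homogeneous polynomial associated with $V$ is a polynomial in $s$ and $\|x\|^2$ that vanishes at $x=0$. Hence $V=\operatorname{Sym}(\mathsf P_x\otimes V')$ for a symmetric $(k-2)$-tensor $V'$. Let $\operatorname{tr}_x$ denote contraction with $\mathsf P_x$. Averaging over the positions of the factor $\mathsf P_x$ gives
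$$\tbinom k2\|V\|^2=(d-q)\|V'\|^2+2(k-2)\|\mathsf P_xV'\|^2+\tbinom{k-2}2\|\operatorname{tr}_xV'\|^2,$$
where $\mathsf P_x$ acts on one index in the middle term. So $\|V'\|\le Cd^{-1/2}\|V\|$.

Since $\|f_j\|=1$, the contraction of $T_k$ with $I_d$ is $T_{k-2}$. Therefore
$$\|V\|^2=\langle\operatorname{tr}_x\bar T_k,V'\rangle\le Cd^{-1/2}\big(\|\bar T_{k-2}\|+\|\bar T_k\|\big)\|V\|.$$
We have $\|T_k\|\prec1$, and also $\|T_{k-2}\|\prec1$ if $\mu_{k-2}\ne0$. If $\mu_{k-2}=0$, then (15), Lemma 2 and (A.8) give $\|T_{k-2}\|^2\prec m\,d^{-(k-2)/2}+1\le C\sqrt d$. In both cases $\|V\|\prec d^{-1/4}\le\delta$. ∎

### C. Proof of Theorem 3

Theorem 3 follows from Lemma 5, the bound $\|Y\|\prec1$, the Cauchy–Schwarz inequality and the next lemma. The lemma is a conditional form of the standard Malliavin–Stein estimate [17]; compare the partial central limit theorem of [3].

**Lemma 6.** *Fix $\phi\in\mathcal P_D$ and a function $\psi(z;y)$ that is $C^2$ in $z$ with $|\psi''|\le1$. With $\eta=\eta(\phi-\Pi\phi)$,*
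$$\big|\mathbb E[\psi(J^A\phi;y)-\psi(J^B\phi;y)]\big|\le C\big(\|\phi\|+\|\psi'(0;y)\|_{L^2}\big)\big(\eta+d^{-1/2}\|\phi\|\big).$$

*Proof.* Write $\phi-\Pi\phi=\sum_{k\ge1}I_k(S_k)$. Put $S_k^\circ=\mathsf P_x^{\otimes k}S_k$, $X=\sum_kI_k(S_k^\circ)$ and $\nu=\|X\|$. The variable $X$ depends only on $x$.

We have $S_1^\circ=S_1$, and $\|S_k-S_k^\circ\|^2\le kq\eta^2$ for $k\ge2$. Within the claimed error, we may therefore replace $J^A\phi$ by $\Pi\phi+X$, and $J^B\phi$ by $\Pi\phi+\nu Z$. Here $Z$ is an independent standard Gaussian variable.

Put $U=\sum_kk^{-1}\nabla I_k(S_k^\circ)$, so that $X=\langle x,U\rangle-\operatorname{div}U$. Differentiate $\mathbb E\,\psi(\Pi\phi+\sqrt\rho\,X+\sqrt{1-\rho}\,\nu Z;y)$ in $\rho\in(0,1)$. Since $(s,y)$ is independent of $(x,Z)$, we can integrate by parts in $x$ and $Z$. The remaining difference is then at most
$$\tfrac12\,\mathbb E|\langle U,\nabla X\rangle-\nu^2|+\mathbb E|\langle U,\nabla_x\Pi\phi\rangle|.\tag{17}$$

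By the product formula [17, Ch. 2], $\langle\nabla I_k(S),\nabla I_l(S')\rangle$ is a linear combination of the variables $I_{k+l-2i}(\operatorname{Sym}(S\otimes_iS'))$ for $1\le i\le\min(k,l)$. Here $\otimes_i$ contracts $i$ indices, and the coefficients depend only on $k,l,i$. In $\langle U,\nabla X\rangle$, the terms with $i=k=l$ sum to $\nu^2$. In every other term, one of the two tensors has an uncontracted index, so $\|S_k^\circ\otimes_iS_l^\circ\|\le\eta\|\phi\|$. The first term of (17) is thus at most $C\eta\|\phi\|$.

The second term vanishes if $v=s$. Otherwise $\nabla_x\Pi\phi$ is parallel to $x$, and
$$|\langle U,\nabla_x\Pi\phi\rangle|=\|\nabla_x\Pi\phi\|\,|X+\operatorname{div}U|/\|x\|.$$
We have $\operatorname{div}U=\sum_{k\ge2}\sqrt{(k-1)/k}\;I_{k-2}(\operatorname{tr}_xS_k^\circ)$. The term $k=2$ is zero, because $\phi-\Pi\phi$ is orthogonal to $\|x\|^2$. For $k\ge3$, $\|\operatorname{tr}_xS_k^\circ\|\le\sqrt d\,\|S_k\|_{(2)}\le\sqrt d\,\eta$. Hölder's inequality, (F1) and $\mathbb E\|x\|^{-4}\le Cd^{-2}$ now bound the second term of (17) by $C\|\phi\|(\eta+d^{-1/2}\|\phi\|)$. ∎

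## IV. Conclusion and Final Remarks

At every polynomial scaling, the non-Gaussian structure of random features affects the errors only through the teacher's variables and the norm of the input. For activations such as ReLU and sign, the norm can be dropped. Several limitations remain.

*Rates and hypotheses.* Theorems 1 and 2 give no rate. Proposition 2 gives a polynomial rate for smooth problems, but it is slower than the rate of [1] in the linear regime. We use spherical weights, as in [3], [4], and losses and regularizers of at most quadratic growth. The setting of [1] has Gaussian weights and allows cubic growth.

*Losses with flat pieces.* Theorem 1 covers the hinge loss. Its generalization error is covered only in the setting of Remark 1.

*Other teachers.* The multi-index structure lets us fix the labels by conditioning and identify $\bar Y$ by symmetry. Extending the higher-order labels of [3] to all scalings would need a substitute for both steps.

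## Appendix

### A. Some Concentration Results

**Lemma 7.** *Let $X_i$ be positive semidefinite matrices that are independent given a $\sigma$-field $\mathcal F$, with $\|X_i\|\prec1$. Suppose their number and dimension are $d^{O(1)}$. Put $S=\sum_iX_i$ and $\bar S=\mathbb E[S\mid\mathcal F]$. Then, for some $\Gamma\prec1$,*
$$S\preceq\Gamma(\bar S+I),\qquad\bar S\preceq\Gamma(S+I).$$

*Proof.* Fix $\epsilon>0$ and put $M=d^\epsilon$. Define $S'$ and $\bar S'$ using $X_i'=X_i\mathbf 1\{\|X_i\|\le M\}$. Outside an event whose probability is smaller than every power of $1/d$, we have $S=S'$ and $\|\bar S-\bar S'\|\le1$.

Let $V=\bar S'+M^2I$. The matrices $V^{-1/2}X_i'V^{-1/2}$ have norm at most $1/M$, and their conditional second moments sum to at most $I/M$. The matrix Bernstein inequality [22] gives $-V/2\preceq S'-\bar S'\preceq V/2$, except with probability $d^{O(1)}e^{-cM}$.

Off these events, the smallest admissible $\Gamma$ is at most $CM^2$. It is always at most $\|S\|+\|\bar S\|\prec d^{O(1)}$. Since $\epsilon$ is arbitrary, $\Gamma\prec1$. ∎

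**Lemma 8.** *Let $\varrho$ be a fixed function of polynomial growth, and let $e_t$ be the regressors of either type built from the activation $\varrho$. Then $\max_{t\le2n}\|e_t\|\le2\|\varrho\|+o_P(1)$.*

*Proof.* Put $X=p^{-1}\sum_j\varrho(f_j^{\mathsf T}g)^2$. Given $g$, this is an i.i.d. average, so $|X-\mathbb E[X\mid g]|\prec p^{-1/2}$. Also $|\|g\|^2/d-1|\prec d^{-1/2}$.

Whenever $\|g\|^2/d\to1$, the conditional density of $f_1^{\mathsf T}g$ converges to the standard Gaussian density and its moments stay bounded. Hence $\mathbb E[X\mid g]\to\|\varrho\|^2$. It follows that, for each $\epsilon>0$, $\mathbb E(X-\|\varrho\|^2-\epsilon)_+$ decays faster than every power of $1/d$. A union bound settles type $A$.

For type $B$, the conditional mean has squared norm at most $\Pi X$, which obeys the same bound by Jensen's inequality. The covariance of the Gaussian part has trace at most $\|\varrho\|^2$. It is dominated by the covariance for type $A$, whose norm is at most $\|\varrho\|^2(p^{-1}+\max_{i\ne j}|f_i^{\mathsf T}f_j|)\prec p^{-1}+d^{-1/2}$. Gaussian concentration and a union bound finish the proof. ∎

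**Lemma 9.** *Let $\psi(z;y)$ be $1$-Lipschitz in $z$, with $\psi(0;y)$ constant. For either model, every activation $\sigma^D$ and every $\rho>0$,*
$$\mathbb E\sup_{\|w\|\le\rho\sqrt n}\Big|\frac1n\sum_{t\le n}\psi(r_t^{\mathsf T}w;y_t)-\mathbb E_{\rm new}\psi(r_{\rm new}^{\mathsf T}w;y_{\rm new})\Big|\le4\rho\|\sigma\|.$$
*If $\psi$ is positively homogeneous in $z$, the deviation is at most $O_P(1)\|w\|/\sqrt n$ simultaneously for all $w$.*

*Proof.* Condition on $F$. Symmetrization and the contraction inequality [23, Theorem 4.12] give the bound $4\rho n^{-1/2}\mathbb E\|\sum_t\pm r_t\|$, with independent random signs. Now use $\mathbb E\|r_t\|^2\le\|\sigma\|^2$. The last claim follows by scaling. ∎

### B. Leave-One-Out Estimates

*Proof of Lemma 2.* By (F1), $\|r_t\|\prec1$, $\|G_t\|_F\prec1$ and $\mathbb E[G_t^{\mathsf T}G_t\mid F]\preceq CK$. Apply Lemma 7, given $F$, to the matrices $r_tr_t^{\mathsf T}$ and to the matrices $G_t^{\mathsf T}G_t$. This proves (7) apart from the term $\Lambda\|u\|^2$.

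That term is harmless if $n=O(p)$. Otherwise $\sigma$ is not a polynomial, and (4) gives $(n/p)\|u\|^2\le Cn\|Y_u\|^2$ on $\mathcal A$. Off $\mathcal A$, we use $\Lambda\mathbf 1_{\mathcal A^c}\prec1$.

Strong convexity gives $\|\hat w\|^2+\|R\hat w\|^2\le C\mathcal L(0)\prec n$. By (7), $\|\hat w\|^2\prec m$ and $\|Y_{\hat w}\|\prec1$.

The same argument applies to the minimizer $w^{[t]}$ obtained by deleting sample $t$. By independence and (F1), $|r_t^{\mathsf T}w^{[t]}|+\|G_tw^{[t]}\|\prec1$. Comparing the two objectives gives
$$\tfrac\lambda2\|\hat w-w^{[t]}\|^2\le\ell_t(r_t^{\mathsf T}w^{[t]}),\tag{18}$$
where $\lambda$ is the strong convexity constant of the regularizer. The right side is $\prec1$. Hence $r_t^{\mathsf T}\hat w$, $\alpha_t$ and $\|G_t\hat w\|$ are all $\prec1$. ∎

*Proof of Lemma 3.* By (F1), $\|\Psi(f_j)\|+\|\nabla\Psi(f_j)\|_F\prec1$ and $\mathbb E_f\|\nabla P_\vartheta\|^2\le C\,\mathbb E_fP_\vartheta^2$. Condition on all the $J_t$. Apply Lemma 7 to the quadratic forms $\vartheta\mapsto P_\vartheta(f_i)^2$ and to the quadratic forms $\vartheta\mapsto\|\nabla P_\vartheta(f_i)\|^2$. This gives (12) with the full sum on the right. Its $j$th term is at most $\|\Psi(f_j)\|^2\|\vartheta\|^2$ and can be absorbed.

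Let $w^{(j)}$ minimize $\mathcal L$ subject to $w_j=0$, and define $\alpha^{(j)}$ and $Q^{(j)}$ accordingly. These objects do not depend on $f_j$. Since $\mathcal L(w^{(j)})\le\mathcal L(0)\prec n$, we have $\|\alpha^{(j)}\|^2+\|h'(w^{(j)})\|^2\prec n$. Optimality gives $Q^{(j)}(f_i)=-\sqrt p\,h'(w_i^{(j)})$ for $i\ne j$.

Taking $\vartheta=(0,\sqrt n\,\alpha^{(j)})$ in (12), we find $\mathbb E_fQ^{(j)}(f)^2\prec n+n^2/p=n\Lambda$. Fact (F1), applied in $f_j$, yields
$$Q^{(j)}(f_j)^2+\|\nabla Q^{(j)}(f_j)\|^2\prec n\Lambda.\tag{19}$$

The gradient of $\mathcal L$ at $w^{(j)}$ vanishes except in coordinate $j$, where it equals $\chi=h'(0)+Q^{(j)}(f_j)/\sqrt p$. As $h'(0)^2\le Ch(0)\le Cn/p$, we have $\chi^2\prec n\Lambda/p$.

Put $u=\hat w-w^{(j)}$ and $E=\|u\|^2+\|Ru\|^2$. Strong convexity and (7) give
$$cE\le|\chi u_j|\le|\chi|\sqrt{\Gamma E/\Lambda}.$$
Hence $E\prec n/p$, and $\hat w_j^2=u_j^2\le\Gamma E/\Lambda\prec m/p$. Finally, $\|\alpha-\alpha^{(j)}\|^2\le CE$, so
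$$\|\nabla Q(f_j)-\nabla Q^{(j)}(f_j)\|^2\le CnE\,\|\nabla\Psi(f_j)\|_F^2\prec n^2/p\le n\Lambda.$$
Together with (19), this completes the proof. ∎

### C. Smoothing and Truncation: Proof of Lemma 1

From (3), $0\le\ell(z+a)\le\ell(z)+a\ell'(z)+L(|a|+a^2/2)$. Optimizing over $a$ gives $\ell'(z)^2\le C(1+\ell(z))$. Hence every loss in (6) satisfies
$$\ell_t(z+a)\le\ell_t(z)+C\big(|a|\sqrt{1+\ell_t(z)}+a^2\big).\tag{20}$$

We work on $\mathcal A$. Consider (6) with activation $\sigma^D$, where $k_0\le D\le\infty$. Call its objective $\mathcal L$, its minimizer $\hat w$, and its leave-one-out minimizers $w^{[t]}$. We have $\mathcal L(0)=O_P(n)$, and all these minimizers have squared norm at most $2\mathcal L(0)/\lambda$.

*Step 1: population norms.* For $M\ge1$, define
$$\mathcal Y_\pm=\{y:\ell(\pm z;y)\ge z/M-M\text{ for all }z\ge0\},\qquad\psi(z;y)=\mathbf 1_{\mathcal Y_+}(y)z_++\mathbf 1_{\mathcal Y_-}(y)z_-.$$
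The function $\psi$ is $1$-Lipschitz and positively homogeneous, and $\psi\le M\ell+M^2$.

Let $\pi_M(s)=\min_\pm\mathbb P(y\in\mathcal Y_\pm\mid s)$. Convexity and (A.7) imply that $\mathbb P(\pi_M<1/M)\to0$ as $M\to\infty$. Given $s$, the label is independent of the regressor. So for a large fixed $M$, (5) gives
$$\mathbb E_{\rm new}\psi(JY_w^D;y)\ge M^{-1}\big(c-C\,\mathbb P(\pi_M<1/M)^{1/2}\big)N(w)\ge c'N(w).$$

At $w=\hat w$ and at every $w=w^{[t]}$, the empirical mean of $\psi$ over the first $n$ samples is at most
$$M\mathcal L(0)/n+M^2+\max_t\|r_t\|\,\|w\|/n.$$
Lemmas 8 and 9 now give $N(\hat w)+\max_tN(w^{[t]})=O_P(1)$.

This is the only use of (A.7). In the setting of Remark 1, the same conclusion follows from $N(w)^2\le\|K\|\|w\|^2$.

*Step 2: empirical norms.* Let $e_t$ be the regressors built from $\varrho$, where $\varrho=\sigma^D$ or $\varrho=\sigma-\sigma^{D'}$ with $D'\ge k_0$. Inequality (18) needs no smoothness, so
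$$(e_t^{\mathsf T}\hat w)^2\le2(e_t^{\mathsf T}w^{[t]})^2+C\|e_t\|^2\,\ell_t(r_t^{\mathsf T}w^{[t]}).$$
The event $\{N(w^{[t]})\le M'\}$ does not depend on sample $t$. On this event, (5) and (20) give
$$\mathbb E_t(e_t^{\mathsf T}w^{[t]})^2\le C\|\varrho\|^2M'^2,\qquad\mathbb E_t\,\ell_t(r_t^{\mathsf T}w^{[t]})\le C(1+M'^2).$$
By Step 1, Lemma 8 and Markov's inequality,
$$\sum_{t\le2n}(e_t^{\mathsf T}\hat w)^2=O_P(n\|\varrho\|^2).\tag{21}$$
Steps 1 and 2 with $D=\infty$ and $\varrho=\sigma$ prove the first assertion of the lemma.

*Step 3: approximation.* Evaluate the objectives with activations $\sigma$ and $\sigma^D$ at each other's minimizers. By (20), (21) and Cauchy–Schwarz, their normalized minima differ by $O_P(\epsilon_D)$.

Next, convolve each $\ell_t$ with an even mollifier supported in $[-\epsilon,\epsilon]$. By (3), this raises the loss by an amount in $[0,C\epsilon]$ and bounds its second and third derivatives by $C_\epsilon$. Then add $\epsilon z^2$ to each loss. If $p=O(n)$, mollify $h$ in the same way; otherwise leave it unchanged.

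The resulting problem is smooth. By (21), these changes raise the normalized minimum by $O_P(\epsilon)$. ∎

### D. Theorem 1 without (A.7)

Assume that $n=O(p)$ and $h(0)=0$. The loss $\ell+\epsilon|z|$ satisfies (A.4) and (A.7), so the case already proved applies to it.

It therefore suffices to show the following in each model. For every $\epsilon'>0$ there is $M'$ such that, for large $d$ and with probability at least $1-\epsilon'$, some $w'$ satisfies
$$\mathcal L(w')\le\mathcal L(\hat w)+\epsilon'n,\qquad\|w'\|\le\|\hat w\|,\qquad N(w')\le M'.$$
Indeed, Lemma 9 and (5) then give $n^{-1}\sum_t|r_t^{\mathsf T}w'|\le CM'+O_P(1)$, and we can let $\epsilon\to0$ and then $\epsilon'\to0$.

Fix $1<M<M'$. If $N(\hat w)\le M'$, take $w'=\hat w$. Otherwise put $u=\hat w/N(\hat w)$ and $w'=Mu=\beta\hat w$, where $\beta\le M/M'$. Then $\|u\|=O_P(\sqrt n/M')$. By (4) and $n=O(p)$, we have $\|Y_u-Y_u^{k_0}\|=O_P(1/M')$.

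Apply (F3) and Lemma 9 to a $\sqrt M$-Lipschitz cutoff of the interval $[-M^{-1/2},M^{-1/2}]$. They show that the set $\mathcal I=\{t:|r_t^{\mathsf T}w'|\le\sqrt M\}$ satisfies
$$|\mathcal I|/n\le CM^{-1/(2k_0)}+O_P(\sqrt M/M').$$

For $t\in\mathcal I$, convexity gives $\ell_t(r_t^{\mathsf T}w')\le\ell_t(0)+\beta\ell_t(r_t^{\mathsf T}\hat w)$. For $t\notin\mathcal I$ and any $|z|\le\sqrt M$, the number $r_t^{\mathsf T}w'$ is a convex combination of $z$ and $r_t^{\mathsf T}\hat w$, with weight at most $2\beta$ on the latter. Also $h(w_j')\le h(\hat w_j)$. Therefore
$$\mathcal L(w')-\mathcal L(\hat w)\le\sum_{t\le n}\Big(\min_{|z|\le\sqrt M}\ell_t(z)-\inf_z\ell_t(z)\Big)+\sum_{t\in\mathcal I}\ell_t(0)+\frac{2M}{M'}\mathcal L(0).$$
The mean of each term in the first sum tends to zero as $M\to\infty$, by dominated convergence. The second sum is at most $|\mathcal I|^{1/2}O_P(\sqrt n)$. Taking $M$ large, and then $M'$ large, proves the claim. ∎

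### E. Proof of Proposition 1

Here $nK=(F^{\mathsf T}F)^{\circ4}$. Its entries are nonnegative, and its row sums are $4+o_P(1)$ uniformly, because $\mathbb E(f_1^{\mathsf T}f_2)^4=3/(d(d+2))$ and the row sums fluctuate by $\prec1/d$. So $n\|K\|\le4+o_P(1)$ and $\|Y_{\mathbf 1}\|^2\to4$, where $\mathbf 1$ is the all-ones vector.

In either model, $\mathcal L(\mathbf 1)/n$ is bounded in $L^2$ and does not depend on $\lambda$. Also $\|\hat w-\mathbf 1\|^2\le2\mathcal L(\mathbf 1)/\lambda$. Lemma 9 with $\psi=|z|$ gives
$$0\le\mathcal L(\mathbf 1)/n-\mathcal E_{\rm train}\le\frac1n\sum_t|r_t^{\mathsf T}(\hat w-\mathbf 1)|=O_P(\lambda^{-1/2}).$$
By uniform integrability,
$$\lim_{\lambda\to\infty}\limsup_{d\to\infty}\big|\mathbb E\,\mathcal E_{\rm train}-\mathbb E|JY_{\mathbf 1}-z_0|\big|=0.\tag{22}$$

For the reduced surrogate, $\|\Pi Y_{\mathbf 1}\|\le p^{-1/2}\sum_j\|\Xi^{\mathsf T}f_j\|^4=O_P(1/d)$. So $J^BY_{\mathbf 1}$ converges in law to $\mathcal N(0,4)$.

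For the feature model, condition on $g$. Then $Y_{\mathbf 1}(g)$ is a normalized i.i.d. sum whose variance tends to one and whose mean is
$$\frac d{\sqrt{24}}\Big(\frac{3\|g\|^4}{d(d+2)}-\frac{6\|g\|^2}d+3\Big).$$
Apply the central limit theorem to this sum and to $(\|g\|^2-d)/\sqrt{2d}$. It follows that $J^AY_{\mathbf 1}$ converges in law to $\sqrt{3/2}\,(Z_1^2-1)+Z_2$, with $Z_1,Z_2$ independent standard Gaussian variables.

This limit has a nonzero third moment, so the two laws differ. The function $z_0\mapsto\mathbb E|X-z_0|$ determines the law of an integrable variable $X$. Hence the two limits of $\mathbb E|JY_{\mathbf 1}-z_0|$ differ for some $z_0$. By (22), the expected training errors stay apart when $\lambda$ is large. Since the training errors are uniformly integrable, their difference cannot tend to zero in probability. ∎

## References

[1] H. Hu and Y. M. Lu, "Universality laws for high-dimensional learning with random features," *IEEE Trans. Inf. Theory*, vol. 69, 2023; arXiv:2009.07669.

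[2] A. Rahimi and B. Recht, "Random features for large-scale kernel machines," in *Advances in Neural Information Processing Systems*, 2007.

[3] G. G. Wen, H. Hu, Y. M. Lu, Z. Fan, and T. Misiakiewicz, "When does Gaussian equivalence fail and how to fix it: Non-universal behavior of random features with quadratic scaling," arXiv:2512.03325.

[4] H. Hu, Y. M. Lu, and T. Misiakiewicz, "Asymptotics of random feature regression beyond the linear scaling regime," arXiv:2403.08160.

[5] S. Mei, T. Misiakiewicz, and A. Montanari, "Generalization error of random feature and kernel methods: Hypercontractivity and kernel matrix concentration," *Appl. Comput. Harmon. Anal.*, vol. 59, 2022.

[6] A. Montanari and B. Saeed, "Universality of empirical risk minimization," arXiv:2202.08832.

[7] A. Montanari, F. Ruan, B. Saeed, and Y. Sohn, "Universality of max-margin classifiers," arXiv:2310.00176.

[8] D. Bosch, A. Panahi, A. Özcelikkale, and D. Dubhashi, "Random features model with general convex regularization: A fine grained analysis with precise asymptotic learning curves," in *AISTATS*, 2023.

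[9] S. Goldt, B. Loureiro, G. Reeves, F. Krzakala, M. Mézard, and L. Zdeborová, "The Gaussian equivalence of generative models for learning with shallow neural networks," arXiv:2006.14709.

[10] Y. Dandi, F. Krzakala, B. Loureiro, L. Pesce, and L. Stephan, "How two-layer neural networks learn, one (giant) step at a time," arXiv:2305.18270.

[11] F. Aguirre-López, S. Franz, and M. Pastore, "Random features and polynomial rules," *SciPost Phys.*, vol. 18, 039, 2025.

[12] C. Yaakoubi, C. Louart, M. Tiomoko, and Z. Liao, "Characterization of Gaussian universality breakdown in high-dimensional empirical risk minimization," arXiv:2604.03146.

[13] C. Louart, "A central limit theorem for regularized M-estimators," arXiv:2608.15034.

[14] T. Zhang, C. Louart, M. Tiomoko, and Z. Liao, "An asymptotic one-sample surrogate for non-Gaussian ERM with general convex regularization," arXiv:2611.27754.

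[15] N. El Karoui, "On the impact of predictor geometry on the performance on high-dimensional ridge-regularized generalized robust regression estimators," *Probab. Theory Related Fields*, vol. 170, 2018.

[16] S. B. Korada and A. Montanari, "Applications of the Lindeberg principle in communications and statistical learning," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[17] I. Nourdin and G. Peccati, *Normal Approximations with Malliavin Calculus*. Cambridge University Press, 2012.

[18] D. Nualart and G. Peccati, "Central limit theorems for sequences of multiple stochastic integrals," *Ann. Probab.*, vol. 33, 2005.

[19] W. Beckner, "Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$," *Proc. Natl. Acad. Sci. USA*, vol. 89, 1992.

[20] D. Bakry, I. Gentil, and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*. Springer, 2014.

[21] A. Carbery and J. Wright, "Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$," *Math. Res. Lett.*, vol. 8, 2001.

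[22] J. A. Tropp, "User-friendly tail bounds for sums of random matrices," *Found. Comput. Math.*, vol. 12, 2012.

[23] M. Ledoux and M. Talagrand, *Probability in Banach Spaces*. Springer, 1991.
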